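# A one-page proof of excision and Mayer–Vietoris for reachability homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hepworth and Roff proved that the reachability homology of directed graphs satisfies excision and Mayer–Vietoris for pushouts along long cofibrations. Their proof rests on Thomason's theorem about pushouts of categories along Dwyer maps. We give a direct proof in the same generality. Filter the relative chain complex by the number of entries outside the subgraph. Each summand of a filtration quotient is then either a cone or a single copy of the ground ring, and the pushout does not change which. The only outside tools are the long exact homology sequence and the five lemma.

## 1. The theorem and its history

### Definitions and statement

A *directed graph* is a set $V$ of vertices with a set $E\subseteq V\times V$ of edges. It may be infinite and may have loops and cycles. A *map* of directed graphs is a function on vertices that sends each edge to an edge or collapses it to a vertex. Write $u\le v$ if there is a directed path, possibly of length zero, from $u$ to $v$. This is a preorder, and maps preserve it.

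Fix a commutative ring $R$. For a preordered set $P$, let $\widetilde C(P)$ be the free $R$-module on the finite sequences $v_0\cdots v_k$ with $v_0\le\dots\le v_k$, modulo those with two equal adjacent entries. The remaining sequences form a basis, and we call them *words*. The empty word is allowed. A word $\alpha$ with $|\alpha|$ letters has degree $|\alpha|-1$. The differential is
$$\partial(v_0\cdots v_k)=\sum_{t=0}^k(-1)^t\,v_0\cdots\widehat{v_t}\cdots v_k .$$
Whenever the concatenation $\alpha\beta$ is weakly increasing, splitting this sum gives
$$\partial(\alpha\beta)=(\partial\alpha)\beta+(-1)^{|\alpha|}\alpha(\partial\beta).\tag{1}$$
Monotone maps induce chain maps, letter by letter.

The *reachability complex* $\mathrm{RC}(G)$ of a directed graph $G$ is $\widetilde C(G)$ modulo the empty word. For a subgraph $A$, put $\mathrm{RC}(G,A)=\mathrm{RC}(G)/\mathrm{RC}(A)$. The homology groups are written $\mathrm{RH}_*(G)$ and $\mathrm{RH}_*(G,A)$.

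The inclusion $i\colon A\to X$ of an induced subgraph is a *long cofibration* [HR1, Definition 6.2] if:

- **(L1)** no path leads from a vertex outside $A$ to a vertex of $A$;
- **(L2)** for each vertex $x$ reachable from $A$, there is $\pi(x)\in A$ such that $a\le x\iff a\le\pi(x)$ for all $a\in A$.

**Theorem 1** (Hepworth–Roff [HR1, Theorem 6.4]). *Let $i\colon A\to X$ be a long cofibration and $f\colon A\to Y$ any map of directed graphs. Let $Z=X\cup_AY$ be the pushout, with its maps $g\colon X\to Z$ and $j\colon Y\to Z$. Then*
$$g_*\colon \mathrm{RH}_*(X,A)\longrightarrow \mathrm{RH}_*(Z,Y)$$
*is an isomorphism (excision), and there is a long exact sequence (Mayer–Vietoris)*
$$\cdots\to \mathrm{RH}_k(A)\xrightarrow{(-i_*,\,f_*)}\mathrm{RH}_k(X)\oplus \mathrm{RH}_k(Y)\xrightarrow{g_*+j_*}\mathrm{RH}_k(Z)\to \mathrm{RH}_{k-1}(A)\to\cdots.$$

The paper [HR1] also proves homotopy invariance and a Künneth theorem, as direct instances of classical facts about simplicial sets. We use neither.

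### Previous proofs and related results

Hepworth and Roff pass from graphs to preorders by an adjunction, and show that a long cofibration becomes a Dwyer map. They then use two results of Thomason [T, Lemma 5.6 and Proposition 4.3]. The first, adapted from posets, shows that the pushout in the category of small categories is a preorder. The second shows that the nerve preserves this pushout up to weak equivalence, and it contains the substance of Theorem 1.

Thomason's method is to thicken $A$ to a neighbourhood that deformation retracts onto it. Here the neighbourhood is the set $rA$ of vertices reachable from $A$. Even when reduced to preorders and homology, the method requires the following, once the pushout has been described:

1. Assemble the vertices $\pi(x)$ into a retraction $rA\to A$ and prove it monotone.
2. Construct a corresponding retraction $rY\to Y$.
3. Prove homotopy invariance for monotone maps and apply it to both retractions.
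4. Compare the pairs $(X,rA)$ and $(Z,rY)$, and pass back to $(X,A)$ and $(Z,Y)$.

Thomason's theorem has since been strengthened to a statement about $(\infty,1)$-categories. The proofs use the Bergner model structure [HORR], higher category theory [S; HRS, §5.2], or rewriting for quasicategories [H, §7]. Related excision and Mayer–Vietoris theorems, for other classes of inclusions, hold for magnitude homology [HW], path homology [CDKOSW], and the pages of the magnitude-path spectral sequence [HR2, LRW].

### What is new

The contribution is the proof in Section 2. It uses no nerves, Dwyer maps or pushouts of categories. It also dispenses with items 1–4 above: there is no neighbourhood, no retraction and no appeal to homotopy invariance. Their place is taken by one filtration and the operator "append the greatest element". The vertices $\pi(x)$ are used one at a time and are never compared with each other.

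The ingredients are classical. Contracting a poset to a greatest element, and testing a map on lower sets, are familiar from Quillen [Q, §1]. Hepworth and Willerton [HW, §9] proved excision for magnitude homology using filtrations and a contraction that inserts a projected vertex. Our observation is that, for reachability homology, a single filtration reduces the whole theorem to cones.

Section 3 is not needed for Theorem 1. It shows that the same argument gives three more things:

- a local criterion for excision that does not assume (L2) (Theorem 2);
- a weaker hypothesis than (L2), with a converse (Theorem 3);
- the nerve-level form of excision, [HR1, Theorem 6.9].

## 2. Proof of Theorem 1

A *quasi-isomorphism* is a chain map inducing isomorphisms on homology. The long exact sequence and the five lemma give:

> **(★)** A chain map of pairs $(C,C')\to(D,D')$ that gives quasi-isomorphisms $C'\to D'$ and $C/C'\to D/D'$ is a quasi-isomorphism $C\to D$.

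**Step 1. Paths in the pushout.** Let $B=V(X)\setminus V(A)$. The graph $Z$ has vertex set $V(Y)\sqcup B$, and $g$ is $f$ on $A$ and the identity on $B$. The edges of $Z$ are those of $Y$, together with $g(u)\to b$ for each edge $u\to b$ of $X$ with $b\in B$. This is the pushout, because all other edges of $X$ lie in $A$ by (L1).

In both $X$ and $Z$, no edge leaves $B$, and the edges within $B$ are the same. So $X$ and $Z$ induce the same preorder on $B$, while $A$ and $Y$ keep their own preorders. For $b\in B$ put
$$A_b=\{a\in A: a\le b\text{ in }X\},\qquad Y_b=\{y\in Y: y\le b\text{ in }Z\}.$$
Then
$$Y_b=\{y\in Y: y\le f(a)\text{ for some }a\in A_b\}.\tag{2}$$
The inclusion $\supseteq$ holds because $g$ and $j$ preserve $\le$. Conversely, a path from $y$ to $b$ consists of a path in $Y$, an edge $f(a)\to b'$ coming from an edge $a\to b'$ of $X$, and a path in $B$. Then $y\le f(a)$ and $a\in A_b$.

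**Step 2. Cones.** We claim that
$$f_*\colon\widetilde C(A_b)\to\widetilde C(Y_b)\ \text{ is a quasi-isomorphism for every }b\in B.\tag{3}$$
If $A_b$ is empty, then so is $Y_b$ by (2). In that case $f_*$ is the identity of the copy of $R$ spanned by the empty word.

Otherwise $\pi(b)$ is a greatest element of $A_b$ by (L2), and so $f(\pi(b))$ is a greatest element of $Y_b$ by (2). But if $P$ has a greatest element $m$, then $\widetilde C(P)$ is acyclic. Indeed, put $s(\alpha)=(-1)^{|\alpha|}\alpha m$. By (1),
$$\partial s(\alpha)=(-1)^{|\alpha|}(\partial\alpha)m+\alpha=\alpha-s(\partial\alpha).$$
Thus both complexes in (3) are acyclic, which proves the claim.

**Step 3. Excision.** By Step 1, $\mathrm{RC}(X,A)$ has as basis the words $\alpha\beta$, where $\beta$ is a nonempty word in $B$, with first letter $b(\beta)$, and $\alpha$ is a possibly empty word in $A_{b(\beta)}$.

Let $F_n$ be the span of those with $|\beta|\le n$, so that $F_0=0$. If $|\beta|=n$, then (1) gives
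$$\partial(\alpha\beta)\equiv(\partial\alpha)\beta \pmod{F_{n-1}}.$$
Hence the $F_n$ are subcomplexes and, with degrees shifted by $n$,
$$F_n/F_{n-1}\cong\bigoplus_{|\beta|=n}\widetilde C(A_{b(\beta)}).\tag{4}$$
In the same way, $\mathrm{RC}(Z,Y)$ has a filtration $F'_n$ with
$$F'_n/F'_{n-1}\cong\bigoplus_{|\beta|=n}\widetilde C(Y_{b(\beta)}),$$
and by Step 1 the two sums run over the same words $\beta$.

Since $g_*(\alpha\beta)=f_*(\alpha)\beta$, the map $g_*$ respects the filtrations, and on each quotient it is a direct sum of the maps (3). By (★) and induction, $g_*\colon F_n\to F'_n$ is a quasi-isomorphism for every $n$. In degrees at most $k+1$, the subcomplexes $F_{k+2}$ and $F'_{k+2}$ are the whole relative complexes. So $g_*$ is an isomorphism on $\mathrm{RH}_k$ for every $k$.

**Step 4. Mayer–Vietoris.** This is the usual formal consequence. As $i_*$ is injective on chains, we can define a complex $M$ by the short exact sequence
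$$0\to \mathrm{RC}(A)\xrightarrow{(-i_*,\,f_*)}\mathrm{RC}(X)\oplus \mathrm{RC}(Y)\to M\to0,\tag{5}$$
and $M$ contains $\mathrm{RC}(Y)$ with quotient $\mathrm{RC}(X,A)$. The map $g_*+j_*\colon M\to \mathrm{RC}(Z)$ is the identity on $\mathrm{RC}(Y)$ and the excision map on quotients. By (★) it is a quasi-isomorphism. The long exact sequence of (5) is therefore the required sequence. ∎

## 3. Further consequences of the argument

### 3.1 How much of (L2) is needed

Condition (L2) was used only to prove (3). Also, if $B$ is a single vertex $b$, then $F_1$ is the whole relative complex, and the excision map is the map (3) up to a shift. So we have also proved the following.

**Theorem 2.** *Let $A\subseteq X$ be an induced subgraph satisfying (L1), and let $f\colon A\to Y$ be a map. If (3) holds, then both conclusions of Theorem 1 hold. If $B$ is a single vertex, then (3) is equivalent to excision.*

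Call a preordered set *directed* if it is nonempty and any two elements have a common upper bound in it.

For $S\subseteq B$, let $X_S$ be the graph on $V(A)\cup S$ that has the edges of $A$, and an edge $u\to b$ whenever $b\in S$ and $u\le b$ in $X$. Under (L1), its preorder is the restriction of that of $X$. In particular, $A\subseteq X_S$ satisfies (L1), and the sets $A_b$ for $b\in S$ are unchanged.

**Theorem 3.** *Let $R\ne0$, and let $A\subseteq X$ be an induced subgraph satisfying (L1). The following are equivalent.*

- **(a)** *For every $b\in B$, the set $A_b$ is empty or directed.*
- **(b)** *Excision holds for $A\subseteq X_S$, for every $S\subseteq B$ and every map $f\colon A\to Y$.*

*They imply both conclusions of Theorem 1 for $A\subseteq X$ and every $f$. If $A$ is finite, they hold exactly when $A\subseteq X$ is a long cofibration.*

*Proof.* Assume (a). By (2), the sets $A_b$ and $Y_b$ are both empty or both directed. If $P$ is directed, the finitely many letters occurring in a cycle of $\widetilde C(P)$ have an upper bound $m$. That cycle is a boundary, by the contraction of Step 2 applied to $\{p\in P:p\le m\}$. Hence (3) holds, and Theorem 2 applies to $X$ and to every $X_S$.

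Assume (b), and let $A_b$ be nonempty. By Theorem 2 for $X_{\{b\}}$, the map $\widetilde C(A_b)\to\widetilde C(Y_b)$ is a quasi-isomorphism for every $f$. Taking $Y$ to be one vertex shows that $\widetilde C(A_b)$ is acyclic. So $\widetilde C(Y_b)$ is acyclic for every $f$.

Suppose that $a,a'\in A_b$ have no common upper bound in $A_b$. Let $Y$ have five vertices in three levels,
$$\{u,v\},\qquad\{e,e'\},\qquad\{t\},$$
with an edge from each vertex to every vertex in a later level. Define
$$f(x)=\begin{cases}t&\text{if }a\le x\text{ and }a'\le x,\\ e&\text{if }a\le x\text{ and }a'\not\le x,\\ e'&\text{if }a\not\le x\text{ and }a'\le x,\\ u&\text{otherwise.}\end{cases}$$
This function is monotone and the edge relation of $Y$ is transitive, so $f$ is a map of graphs. We have $f(a)=e$, $f(a')=e'$ and $t\notin f(A_b)$. By (2), $Y_b=\{u,v,e,e'\}$. The nonzero cycle $ue-ve+ve'-ue'$ is not a boundary, since $Y_b$ has no words with three letters. This contradiction proves (a).

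Finally, (L2) is automatic for $x\in A$. For $b\in B$, it says exactly that $A_b$ is empty or has a greatest element. A finite preordered set is directed exactly when it has a greatest element. ∎

For infinite graphs, (a) is strictly weaker than (L2). Let $A$ be the ray $0\to1\to2\to\cdots$, and form $X$ by adding one vertex that receives an edge from every vertex of $A$. Then (a) holds, although $rA=X$ has no monotone retraction onto $A$.

### 3.2 Excision for nerves

The *nerve* $NP$ of a preordered set $P$ is the simplicial set of nonempty finite weakly increasing sequences in $P$. Hepworth and Roff deduce Theorem 1 from the following consequence of Thomason's theorem. Our filtration proves it too.

**Theorem 4** ([HR1, Theorem 6.9]). *Under the hypotheses of Theorem 1, $j$ is a long cofibration, and $NX\cup_{NA}NY\to NZ$ is a weak equivalence.*

In place of (★) we use two standard facts about simplicial sets. The first is the gluing lemma [GJ, §II.8]: an objectwise weak equivalence between diagrams of the form $K\leftarrow K'\hookrightarrow K''$ induces a weak equivalence of pushouts. The second is that compatible weak equivalences between two increasing sequences of simplicial sets induce a weak equivalence of their unions.

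*Proof.* Steps 1 and 2 show that $Y$ is an induced subgraph of $Z$, that no path enters it, and that each $Y_b$ is empty or has a greatest element. So $j$ is a long cofibration.

A simplex of $NX$ outside $NA$ is a sequence in $A$ followed by a nonempty sequence in $B$. Merging equal adjacent entries of the latter gives a word $\beta$. Let $N_nX$ consist of $NA$ and the simplices with $|\beta|\le n$. This is a simplicial subset.

For a preordered set $P$ and $n\ge1$, adjoin a chain $1<\dots<n$ above all of $P$, and let $D_n(P)$ be the nerve of the result. Let $S_n(P)\subseteq D_n(P)$ consist of the simplices that omit at least one of $1,\dots,n$.

A word $\beta=b_1\cdots b_n$ in $B$ defines a map
$$\bigl(D_n(A_{b_1}),\,S_n(A_{b_1})\bigr)\to(N_nX,\,N_{n-1}X),$$
which fixes $A_{b_1}$ and sends $t$ to $b_t$. As $\beta$ varies, the simplices of $D_n(A_{b_1})\setminus S_n(A_{b_1})$ correspond bijectively to those of $N_nX\setminus N_{n-1}X$. Thus $N_nX$ is obtained from $N_{n-1}X$ by attaching $D_n(A_{b_1})$ along $S_n(A_{b_1})$ for each $\beta$.

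It follows that $NX\cup_{NA}NY$ is built from $NY$ by these same attachments, for $n=1,2,\dots$. Likewise, $NZ$ is built from $NY$ using $Y_{b_1}$ in place of $A_{b_1}$. The comparison map respects the attachments. By the two standard facts, it suffices to show that
$$D_n(A_b)\to D_n(Y_b)\quad\text{and}\quad S_n(A_b)\to S_n(Y_b)$$
are weak equivalences for all $b$ and $n$.

If $A_b$ is empty, these maps are identities. Otherwise all four simplicial sets are contractible. To see this, let $m$ be a greatest element of $P$, and let $c$ send $P$ to $m$ and fix $1,\dots,n$. The inequalities of monotone maps
$$\mathrm{id}\le c\ge\mathrm{const}_m$$
give two simplicial homotopies that contract $D_n(P)$. Neither homotopy introduces a new letter from $\{1,\dots,n\}$ into a simplex, so they also contract $S_n(P)$. ∎
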